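\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{subsec}[equation]{}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\vk}{\varkappa}
\newcommand{\isoto}{\overset{\sim}{\to}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\id}{{\rm id}}
\newcommand{\ctil}{{\tilde c}}
\newcommand{\Gbar}{{\overline{G}}}
\newcommand{\dmd}{{\scriptscriptstyle\diamondsuit}}
\newcommand{\ups}{{}^s}

\title[Models of $G$-varieties]
{Equivariant models of $G$-varieties\\ and lifting of cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Suppose that an algebraic group $G$ acts on a quasi-projective variety $Y$,
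and that the group, the variety, and the action are defined over a field $k_0$ of characteristic 0.
A theorem of Borovoi says that $Y$ has an equivariant model for a given inner form of $G$
exactly when a certain nonabelian degree 2 cohomology class is neutral.
We give a short proof. Both conditions say that the cocycle defining the inner form
lifts to the automorphism group of the pair $(G,Y)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

\begin{subsec}\label{ss:models}
We work over a field $k_0$ of characteristic 0, with algebraic closure $k$
and Galois group $\Gamma=\Gal(k/k_0)$.
Varieties are reduced separated schemes of finite type.
A \emph{$k_0$-model} of a $k$-variety $X$ consists of a $k_0$-variety $X_0$
and an isomorphism $\nu\colon X_0\times_{k_0}k\isoto X$.
Models of algebraic groups are defined in the same way.

Consider an algebraic $k$-group $G$, which need be neither linear nor connected,
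and an action
\[\theta\colon G\times_k Y\to Y,\qquad (g,y)\mapsto g\cdot y,\]
on a $k$-variety $Y$.
Given a $k_0$-model $G_0$ of $G$, we call a $k_0$-model $Y_0$ of $Y$ \emph{$G_0$-equivariant}
if $\theta$ comes from a $k_0$-morphism $G_0\times_{k_0}Y_0\to Y_0$.
Such a morphism is automatically an action, since equalities of morphisms can be tested over $k$.
\end{subsec}

\begin{subsec}\label{ss:setting}
Fix a $k_0$-model $G_\dmd$ of $G$ and a $G_\dmd$-equivariant $k_0$-model $Y_\dmd$ of $Y$.
Through these models $\Gamma$ acts on $G(k)$ and $Y(k)$,
and on the abstract groups $\Aut(G)$ and $\Aut(Y)$.
We write all these actions as $x\mapsto \ups x$.
An element $g\in G(k)$ gives two automorphisms
\[i_g\colon G\to G,\quad x\mapsto gxg^{-1},\qquad\qquad l_g\colon Y\to Y,\quad y\mapsto g\cdot y.\]
The automorphisms of $Y$ that commute with every $l_g$ form a $\Gamma$-group $\sA=\Aut^G(Y)$.

Write $Z$ for the center of $G$ and put $\Gbar=G/Z$.
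We view $\Gbar(k)=G(k)/Z(k)$ as a subgroup of $\Aut(G)$ by means of $g\mapsto i_g$.
The connecting map $\delta$ of the central extension $G\to\Gbar$
and the $\Gamma$-homomorphism
\[\vk\colon Z(k)\to\sA,\qquad z\mapsto l_z,\]
give maps
\[H^1(\Gamma,\Gbar(k))\xrightarrow{\ \delta\ }H^2(\Gamma,Z(k))
   \xrightarrow{\ \vk_*\ }H^2(\Gamma,\sA).\]
The last term is Springer's nonabelian cohomology set \cite[1.14]{Springer}.
All that we need to know about it is the meaning of the word ``neutral'',
which is recalled in Subsection \ref{ss:neutral}.

A cocycle $c\colon\Gamma\to\Aut(G)$ determines the twisted model ${}_cG_\dmd$ of $G$,
for which $s\in\Gamma$ acts on $G(k)$ by $g\mapsto c_s(\ups g)$.
It is an \emph{inner form} of $G_\dmd$ when $c$ takes values in $\Gbar(k)$.
Our aim is to prove the following result of Borovoi \cite[Theorems 1.6 and 3.5]{B}.
\end{subsec}

\begin{theorem}[Theorem \ref{t:main}]\label{t:main'}
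In the setting of Subsections \ref{ss:models} and \ref{ss:setting}, suppose that $Y$ is quasi-projective.
Let $c\colon\Gamma\to\Gbar(k)$ be a cocycle, and put $G_0={}_cG_\dmd$.
A $G_0$-equivariant $k_0$-model of $Y$ exists if and only if
$\vk_*(\delta[c])\in H^2(\Gamma,\sA)$ is neutral.
\end{theorem}

\begin{subsec}\label{ss:earlier}
The proof in \cite{B} writes down a family of semilinear automorphisms of $Y$.
One computation shows that they are equivariant \cite[Lemma 3.11]{B},
and a second one finds when they form an action of $\Gamma$ \cite[Lemma 3.12]{B}.
The four hypotheses of an equivariant descent lemma are then checked,
and the converse is treated separately.
The theorem was published, for linear $G$ and again in the framework of semilinear actions,
by Borovoi and Gagliardi \cite[Theorem 1.6]{BG}.
For homogeneous spaces, Moser-Jauslin and Terpereau gave a direct proof
over perfect fields \cite[Theorem 1.3(1)]{MJT2}, based on a description of the descent data on $G/H$.
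See also their paper \cite{MJT1} for the real case.
\end{subsec}

\begin{subsec}\label{ss:idea}
We twist $G$ and $Y$ together, using the automorphism group $\sE$ of the \emph{pair} $(G,Y)$.
An equivariant model for ${}_cG_\dmd$ exists exactly when $c$ lifts to a cocycle in $\sE$.
Now the \emph{direct product} $\sA\times G(k)$ acts on the pair,
and in a direct product the coboundary is taken one factor at a time.
This turns the cocycle condition for a lift of $c$ into the definition of neutrality.

Semilinear automorphisms do not occur, the two computations mentioned above are not needed,
and both implications are obtained at once.
The only results that we quote are the two classical facts of Galois descent
in Subsection \ref{ss:descent}. They do not involve $G$, and they underlie the earlier proofs too.
The lifting criterion also holds for twists that are not inner.
As an illustration, we deduce from it in a few lines
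Borovoi's theorem on the models of $(H\times H)/\Delta$.
\end{subsec}

\begin{remark}
The models that we obtain are those of \cite{B}.
In particular, the products $a_s\circ l_{\ctil_s}$ appearing below are Borovoi's.
Twisting a structure by a cocycle of automorphisms is the general principle
of Serre \cite[I.5.3 and III.1]{Serre},
and models of the triple $(G,Y,\theta)$ are discussed in \cite[Section 0]{BG}.
The idea that neutrality expresses the possibility of lifting a 1-cocycle
is classical; see Springer \cite[Section 1]{Springer} and Giraud \cite[Chapter IV]{Giraud}.
We do not use their exact sequences.
Our contribution is only the shorter argument.
\end{remark}

Section \ref{s:pre} collects the definitions and the two facts on descent.
Section \ref{s:pair} contains the proof of Theorem \ref{t:main'}.
Section \ref{s:HxH}, which is not needed for that proof, treats $(H\times H)/\Delta$.

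\section{Preliminaries}
\label{s:pre}

\begin{subsec}\label{ss:d}
A \emph{cochain} in a $\Gamma$-group $M$ is a locally constant map $m\colon\Gamma\to M$.
Its \emph{coboundary} is given by
\[(dm)_{s,t}=m_s\cdot\ups m_t\cdot m_{st}^{-1}\qquad(s,t\in\Gamma),\]
and $m$ is a \emph{cocycle} if $dm=1$.
This formula involves only the group law and the action of $\Gamma$.
Hence $d$ commutes with $\Gamma$-homomorphisms,
and in a direct product it is taken componentwise.
\end{subsec}

\begin{subsec}\label{ss:neutral}
Let $c$ be a cocycle in $\Gbar(k)$.
Composing it with a set-theoretic section of $G(k)\to\Gbar(k)$,
we get a cochain $\ctil$ in $G(k)$ with $i_{\ctil_s}=c_s$.
Then $z=d\ctil$ takes values in $Z(k)$, and $\delta[c]$ is defined to be its class
\cite[I.5.6, I.5.7]{Serre}.
As in \cite[3.4]{B}, the class $\vk_*(\delta[c])$ is said to be \emph{neutral}
if some cochain $a$ in $\sA$ satisfies
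$a_s\cdot\ups a_t\cdot\vk(z_{s,t})\cdot a_{st}^{-1}=1$ for all $s,t\in\Gamma$.
The image of $\vk$ is central in $\sA$, by the definition of $\sA$, so this equation reads
\begin{equation}\label{e:neutral}
da\cdot\vk(d\ctil)=1.
\end{equation}
\end{subsec}

\begin{subsec}\label{ss:descent}
A $k_0$-model of a $k$-variety $X$ defines an action of $\Gamma$ on $X(k)$.
We use the following two facts.
\begin{enumerate}
\item[(D1)] Given $k_0$-models of $X$ and $X'$, a $k$-morphism $X\to X'$
comes from a $k_0$-morphism of these models if and only if
it commutes with $\Gamma$ on $k$-points.
\item[(D2)] Fix a $k_0$-model $X_\dmd$ of $X$, with Galois action $x\mapsto\ups x$.
The Galois action of any other $k_0$-model has the form $x\mapsto f_s(\ups x)$,
where $f$ is a cocycle in $\Aut(X)$.
If $X$ is quasi-projective, then every cocycle $f$ arises in this way from a model,
denoted ${}_fX_\dmd$.
\end{enumerate}
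For (D1) see Borel \cite[AG.14.3]{Borel}.
For (D2) see Serre \cite[III.1.3, Proposition 5]{Serre};
the cocycle of a model $(X_0,\nu)$ is $f_s=\nu\circ(\ups\nu)^{-1}$.
Serre states the result for cohomology classes.
This is equivalent, because composing $\nu$ with the automorphisms of $X$
moves $f$ through its whole class.
\end{subsec}

\section{Model for a twist of the pair $(G,Y)$}
\label{s:pair}

\begin{subsec}\label{ss:E}
We keep the notation of Subsections \ref{ss:models} and \ref{ss:setting}.
The automorphism group of the pair $(G,Y)$ is the stabilizer of $\theta$ in $\Aut(G)\times\Aut(Y)$:
\[\sE=\{(\alpha,\varphi)\ \mid\ \varphi(g\cdot y)=\alpha(g)\cdot\varphi(y)
     \ \text{ for all }g\in G(k),\ y\in Y(k)\}.\]
It is $\Gamma$-stable because $\theta$ is $\Gamma$-fixed.
The first projection $p\colon\sE\to\Aut(G)$ has kernel $\{\id\}\times\sA$,
which we identify with $\sA$.

For $g\in G(k)$ the pair $(i_g,l_g)$ lies in $\sE$,
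since $g\cdot(x\cdot y)=(gxg^{-1})\cdot(g\cdot y)$.
It commutes with $\sA$ by the definition of $\sA$.
Thus we have a homomorphism
\[\rho\colon\sA\times G(k)\to\sE,\qquad \rho(a,g)=(i_g,\ a\circ l_g).\]
It is $\Gamma$-equivariant, because the group law and $\theta$ are defined over $k_0$
for the models $G_\dmd$ and $Y_\dmd$.
For $z\in Z(k)$ we have $i_z=\id$, and so $\rho(a,z)=a\cdot\vk(z)$.
\end{subsec}

\begin{lemma}\label{l:lift}
Suppose that $Y$ is quasi-projective, and let $c$ be a cocycle in $\Aut(G)$.
A ${}_cG_\dmd$-equivariant $k_0$-model of $Y$ exists if and only if
$c=p(e)$ for some cocycle $e$ in $\sE$.
\end{lemma}

\begin{proof}
By (D2), the $k_0$-models of $Y$ are the twists ${}_fY_\dmd$, where $f$ is a cocycle in $\Aut(Y)$.
By (D1), the model ${}_fY_\dmd$ is ${}_cG_\dmd$-equivariant if and only if
\[f_s\big(\ups(g\cdot y)\big)=c_s(\ups g)\cdot f_s(\ups y)
   \quad\text{for all }s\in\Gamma,\ g\in G(k),\ y\in Y(k).\]
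Since $\ups(g\cdot y)=\ups g\cdot\ups y$, this says that
the cocycle $e=(c,f)$ takes its values in $\sE$.
\end{proof}

\begin{theorem}\label{t:main}
Suppose that $Y$ is quasi-projective.
Let $c$ be a cocycle in $\Gbar(k)$, and put $G_0={}_cG_\dmd$.
A $G_0$-equivariant $k_0$-model of $Y$ exists if and only if
$\vk_*(\delta[c])\in H^2(\Gamma,\sA)$ is neutral.
\end{theorem}

\begin{proof}
Take $\ctil$ as in Subsection \ref{ss:neutral}.
The fiber $p^{-1}(c_s)$ is the coset of $\ker p=\sA$ that contains $\rho(1,\ctil_s)$.
So the cochains in $\sE$ lifting $c$ are exactly the maps $e=\rho(a,\ctil)$,
where $a$ is a cochain in $\sA$.
Since $\rho$ is a $\Gamma$-homomorphism,
\[de=\rho(da,d\ctil)=da\cdot\vk(d\ctil).\]
Hence $c$ lifts to a cocycle in $\sE$ if and only if \eqref{e:neutral} has a solution $a$,
that is, if and only if $\vk_*(\delta[c])$ is neutral.
Now apply Lemma \ref{l:lift}.
\end{proof}

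\begin{remark}
Quasi-projectivity enters only through the last assertion of (D2),
so the ``only if'' part holds for every $Y$.
The argument also applies without change to a smooth group $G$ when $k_0$ is any perfect field.
\end{remark}

\begin{remark}
A form ${}_cG_\dmd$ is called a \emph{pure inner form} of $G_\dmd$ if $c$ lifts to a cocycle in $G(k)$.
The kernel of $\rho$ is $\{(\vk(z)^{-1},z)\mid z\in Z(k)\}$, so $\rho$ induces an isomorphism
\[\big(\sA\times G(k)\big)/Z(k)\ \isoto\ p^{-1}(\Gbar(k)).\]
Thus $Y$ has an equivariant model for precisely those inner forms that become pure
when $G(k)$ is replaced by the group on the left.
\end{remark}

\section{Models of $H$ as an $H\times H$-variety}
\label{s:HxH}

\begin{subsec}\label{ss:HxH}
Take a linear algebraic $k$-group $H$, and let $G=H\times_k H$ act on $Y=H$
by $(h_1,h_2)\cdot y=h_1yh_2^{-1}$.
The stabilizer of $1$ is the diagonal $\Delta$, so that $Y=(H\times H)/\Delta$.
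Let $H_1$ and $H_2$ be $k_0$-models of $H$.
We let $\Gamma$ act through $H_1$ and write $H_2={}_bH_1$, where $b$ is a cocycle in $\Aut(H)$.
\end{subsec}

\begin{theorem}[Borovoi {\cite[Theorem 5.2]{B}}]
An $H_1\times_{k_0}H_2$-equivariant $k_0$-model of $Y$ exists
if and only if $b$ lifts to a cocycle in $H(k)$,
that is, if and only if $H_2$ is a pure inner form of $H_1$.
\end{theorem}

\begin{proof}
We take $G_\dmd=H_1\times_{k_0}H_1$, $Y_\dmd=H_1$, and $c=\id\times b$.
Let $(\id\times\beta,\varphi)\in\sE$ with $\beta\in\Aut(H)$, and put $u=\varphi(1)^{-1}$.
Applying $\varphi$ to the equalities $h=(h,1)\cdot 1$ and $1=(h,h)\cdot 1$,
we find that $\varphi(h)=hu^{-1}$ and $\beta(h)=uhu^{-1}$.
Conversely, these two formulas define an element of $\sE$ for each $u\in H(k)$.
So the $\Gamma$-group $p^{-1}(\id\times\Aut(H))$ is identified with $H(k)$,
and on it $p$ becomes $u\mapsto\id\times i_u$.
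The theorem follows from Lemma \ref{l:lift}.
\end{proof}

\end{document}
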